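# Exact CMB quadrupole bounds on superconducting dark energy models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Superconducting dark energy is a massive vector field formed from a gauge field and a Goldstone scalar. Supernova and Hubble parameter data allow its magnetic version a vector density parameter $\Omega_A$ as large as 0.1. A single spatial vector also generates a quadrupole in the cosmic microwave background (CMB), but for general anisotropic dark energy this can be cancelled by tuning the late evolution. We prove that such a cancellation is impossible here. For any mass, and any potential growing at least quadratically, the nonlinear Einstein equations with dust imply $\Omega_A\le\frac5{12}|\Delta|+\frac53\epsilon$. Here $\Delta$ is the quadrupolar temperature contrast, and $\epsilon$ measures the vector density and shear at last scattering. Both coefficients are optimal. For an initially frozen free field of mass $m\lesssim300H_0$ we also bound $\epsilon$ by $\Delta$. The observed quadrupole then gives $\Omega_A<2.5\times10^{-5}$, and $H(z)$ agrees with $\Lambda$CDM to $10^{-4}$ for $z\le2.4$. For a free field with arbitrary initial data, the expansion follows $\Lambda$CDM as accurately as the CMB remains isotropic.

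## I. Introduction

The $\Lambda$CDM model accounts for most cosmological observations [1], but it leaves the cosmological constant unexplained. Dynamical alternatives are therefore widely studied, among them vector fields [2,3].

A spatial vector selects a direction. Isotropy can be restored by using three orthogonal copies of the field [3]. With one copy the expansion is anisotropic, and the accumulated shear appears as a CMB quadrupole. When the anisotropic stress is a fixed fraction of the density, this gives strong limits [4,5]. These limits fail if the shear changes sign. Koivisto and Mota [6] constructed vector models whose quadrupole cancels today. Battye and Moss [7] recently fitted a time-dependent anisotropic stress with vanishing integrated shear. Their model obeys the quadrupole limit, although its Hubble rate varies with direction by about 5%. A small quadrupole therefore does not in general bound anisotropic dark energy.

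For the Proca field, the shear has been studied to first order in the context of dark matter [8]. The latest likelihood analysis [9] covers masses above $10^{-27}$ eV, far above the dark energy scale $H_0\sim10^{-33}$ eV. For quartic potentials, an order of magnitude estimate of the anisotropy was given in [10].

Superconducting dark energy was introduced by Liang and Harko [11]. Keresztes, Gergely, Harko and Liang [12] tested its electric and magnetic versions against supernova and Hubble parameter data, using an isotropic metric. In the magnetic case they found good fits quite different from $\Lambda$CDM, including a unified model of dark matter and dark energy.

Our goal is to replace these constraints by exact inequalities, which keep the shear to all orders and exclude late-time cancellations. Section II presents the model. Section III derives the inequalities and the resulting limits, and Section IV discusses their scope. We use the signature $(+,-,-,-)$ and set $8\pi G$ and the speed of light to one. The subscripts $*$ and $0$ denote last scattering and the present.

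## II. The superconducting dark energy model

### A. Action and field equations

With $\mathfrak A_\mu=A_\mu-\nabla_\mu\phi$, the action of [12] is

$$
I=-\int d^4x\sqrt{-g}\left[\frac R2+\frac{F_{\mu\nu}F^{\mu\nu}}{16\pi}-\frac\lambda2\mathfrak A^2+V(\mathfrak A^2)-\frac\alpha2j^\mu\mathfrak A_\mu+L_m\right],\tag{1}
$$

where $j^\mu=\rho u^\mu$ is the matter current. As in [12], late-time matter is comoving dust, with $\rho>0$. We write $V_0=V(0)$. For $\alpha=0$ the field equations are

$$
G_{\mu\nu}=\rho u_\mu u_\nu+\frac1{4\pi}\Big(\tfrac14F_{\sigma\tau}F^{\sigma\tau}g_{\mu\nu}-F_{\mu\sigma}F_\nu{}^{\sigma}\Big)+(\lambda-2V')\mathfrak A_\mu\mathfrak A_\nu+\Big(V-\tfrac\lambda2\mathfrak A^2\Big)g_{\mu\nu},\tag{2}
$$

$$
\nabla_\nu F^{\mu\nu}=4\pi(\lambda-2V')\mathfrak A^\mu.\tag{3}
$$

### B. Cosmological models

#### 1. The electric type model

For a purely temporal $\mathfrak A_\mu$ and constant $V$, the Friedmann equation obtained in [12] is

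$$
3H^2=\rho+V_0-\frac{\alpha^2}{8\lambda}\rho^2 .\tag{4}
$$

The coupling $\alpha$ enters the magnetic model of [12] through the same term. Section III A shows that this term is negligible after last scattering, so we set $\alpha=0$ in the magnetic model.

#### 2. The magnetic type model

The three equal spatial components used in [12] form a single vector, which we rotate onto the third axis. The metric must then allow for shear:

$$
\mathfrak A_\mu=\big(0,0,0,\sqrt{4\pi}A(t)\big),\qquad ds^2=dt^2-c^2(t)(dx_1^2+dx_2^2)-b^2(t)dx_3^2 .\tag{5}
$$

We normalize $b_*=c_*=1$ and define

$$
a^3=bc^2,\quad H=\frac{\dot a}{a},\quad H_b=\frac{\dot b}{b},\quad H_c=\frac{\dot c}{c},\quad \beta=\ln\frac bc,\quad S=\dot\beta .
$$

The vector enters through $X=A^2/b^2$, $E=\dot A/b$ and

$$
U(X)=2\pi\lambda X+V(-4\pi X)-V_0 .\tag{6}
$$

The constant potential tested in [12] corresponds to the free field, $U=m^2X/2$ with $m^2=4\pi\lambda$. By Eq. (2), the density and pressures of the vector are

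$$
\rho_A=\tfrac12E^2+U,\qquad p_\perp=\tfrac12E^2-U,\qquad p_\parallel=-\tfrac12E^2-U+2XU' .\tag{7}
$$

Its anisotropic stress $\Pi=p_\parallel-p_\perp$ and mean pressure $\bar p$ are therefore

$$
\Pi=2XU'-E^2,\qquad \bar p=q-\tfrac16\Pi,\qquad q\equiv XU'-U .\tag{8}
$$

For the free field $q=0$, and the proportionality of $\bar p$ and $\Pi$ is known [8,9]. The field equations become $\rho\propto a^{-3}$ and

$$
3H^2=\rho+\rho_A+V_0+\tfrac13S^2,\tag{9}
$$

$$
2\dot H+3H^2=V_0-\bar p-\tfrac13S^2,\tag{10}
$$

$$
\dot S+3HS=\Pi,\tag{11}
$$

$$
\ddot A+(2H_c-H_b)\dot A+2U'A=0 .\tag{12}
$$

The last equation gives

$$
\dot\rho_A=-2H_cE^2-2H_bXU' .\tag{13}
$$

The system fitted in [12] follows by setting $S=0$ and omitting Eq. (11). For one vector this omission is inconsistent. If $S\equiv0$, a nonzero free field with $m>0$ obeys $\dot A=\pm mA$. Equation (12) then forces $H=2m$, whereas Eqs. (9) and (10) give $\dot H<0$.

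From now on we assume that $H_*>0$, that $U$ is twice continuously differentiable, and that

$$
V_0\ge0,\qquad U\ge0,\qquad q\ge0 .\tag{14}
$$

The last condition says that $U/X$ is nondecreasing. This class contains the free field with any $m\ge0$, the Ginzburg–Landau potential with non-negative quadratic and quartic terms, and every non-negative convex $U$. It excludes $\lambda<0$ at constant $V$, where $\phi$ is a ghost. Equation (9) gives $|S|<3H$, so $H$ and $H_c=H-S/3$ stay positive.

Equation (8) allows us to eliminate $\Pi$ by changing the scale factor. Define

$$
\ell=b^{1/4}c^{3/4}=ae^{-\beta/12},\quad h=\frac{\dot\ell}{\ell}=H-\frac S{12},\quad \mu=3h^2-V_0,\quad \Sigma=\frac5{16}S^2 .\tag{15}
$$

Then $\frac34H<h<\frac54H$, $H_b=h+\frac34S$ and $H_c=h-\frac14S$. Equation (9), and Eq. (10) combined with Eq. (11), become

$$
\mu+\tfrac12hS=\rho+\rho_A+\Sigma,\tag{16}
$$

$$
-2\dot h=\mu+\Sigma+q .\tag{17}
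$$

Consequently

$$
\frac d{dt}(\ell^3\mu)=-3\ell^3h(\Sigma+q)\le0 .\tag{18}
$$

For the free field, $\ell$ thus obeys the $\Lambda$CDM acceleration equation up to a term quadratic in the shear. This holds for every mass and amplitude, and it is the basis of all our bounds.

## III. Testing the superconducting dark energy model with the CMB quadrupole

Radiation that is isotropic at last scattering later has temperatures $T_\parallel\propto1/b$ and $T_\perp\propto1/c$. An observer at time $t$ therefore measures $\ln(T_\perp/T_\parallel)=\beta(t)$. We put $\Delta=\beta(t_0)$.

For small $\Delta$ the sky pattern is $\delta T/T=-\frac23\Delta P_2(\cos\vartheta)$, with power $C_2=16\pi\Delta^2/225$. Allowing for partial cancellation against the primordial quadrupole, Ref. [7] derives $C_2\lesssim3.1\times10^{-10}$ from the Planck data. This means $|\Delta|\lesssim3.7\times10^{-5}$. We adopt the weaker limit

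$$
|\Delta|\le5\times10^{-5}.\tag{19}
$$

The density parameters $\Omega_m,\Omega_A,\Omega_V$ are $\rho,\rho_A,V_0$ divided by $3H^2$, and they depend on time.

### A. The electric dark energy model

The last term of Eq. (4) scales as $a^{-6}$, so the known nucleosynthesis argument for stiff fluids applies [13]. We require only that its magnitude does not exceed the radiation density at $z=4\times10^8$, which is about $1.2\times10^5\rho$. For $z\le1090$ it is then below $3\times10^{-12}\rho$, for either sign of $\lambda$. At late times the electric model is indistinguishable from $\Lambda$CDM.

### B. The magnetic dark energy model

#### 1. A bound for general potentials

We call a number $\epsilon\in[0,1)$ *admissible* if

$$
(1-\epsilon)\mu_*\le\rho_*,\qquad S_*\le4\epsilon h_* .\tag{20}
$$

For weak fields and negligible $V_0$ at $t_*$, the smallest admissible value is $\max(\Omega_A-S/6H,\ S/4H)_*$ to first order. Thus $\epsilon$ is small when the vector density and the shear are small at last scattering. Define

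$$
\chi=1-(1-\epsilon)e^{-\beta/4}.\tag{21}
$$

It satisfies $\chi<1$, $\dot\chi=\frac14(1-\chi)S$ and $\chi\le\epsilon+\frac14(1-\epsilon)\beta$.

**Result 1.** *Assume (14), and let $\epsilon$ be admissible. For all $t\ge t_*$ we have $\chi\ge0$, the ratio $\chi/[(1-\chi)h]$ is nondecreasing, and*

$$
\Omega_A\le\tfrac53\chi\le\tfrac5{12}|\beta|+\tfrac53\epsilon .\tag{22}
$$

*Proof.* Equations (18) and (20) give

$$
(1-\chi)\ell^3\mu\le(1-\epsilon)e^{-\beta/4}\mu_*\le e^{-\beta/4}\rho_*=\ell^3\rho .
$$

Together with Eq. (16), this yields

$$
(1-\chi)\mu\le\rho,\qquad \rho_A+\Sigma\le\chi\mu+\tfrac12hS .\tag{23}
$$

In particular $S\ge-2\chi\mu/h$. Hence $x=\chi/(1-\chi)$ satisfies $\dot x\ge-\mu x/(2h)$. It follows that $x\ge0$ at all times, and $x>0$ if $\epsilon>0$. Equation (17) gives $-\mu/2\ge\dot h$, so $x/h$ is nondecreasing.

Next take $\epsilon>0$, and put $v=\rho_A-5h^2\chi$ and $s=S/h$. Equations (20) and (23) give $v_*\le0$. At any time when $v=0$, Eq. (23) and $\mu\le3h^2$ imply

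$$
0<2\chi\le\tfrac12s-\tfrac5{16}s^2 .\tag{24}
$$

Therefore $0<s<8/5$ and $\chi\le1/10$. In this range both $H_b$ and $2H_c$ exceed $(1+s/8)h$, so Eq. (13) gives

$$
\dot\rho_A\le-2(1+s/8)h\rho_A-2hq .
$$

Using Eq. (17), we find at such a time

$$
\frac{\dot v}{h^3}\le-10\chi\Big(1+\frac s8\Big)+5\chi\Big(3+\frac5{16}s^2\Big)-\frac54(1-\chi)s+(5\chi-2)\frac q{h^2}.
$$

The last term is non-positive. The others sum to $5\chi-\frac54s+\frac{25}{16}\chi s^2$, which by Eq. (24) is at most $\frac{25}{32}(2\chi-1)s^2<0$. So $v$ can never become positive. The case $\epsilon=0$ follows by a limit, since every larger value below one is also admissible.

If $S\ge0$, then $h\le H$ and $\rho_A\le5H^2\chi$. If $S<0$, Eq. (23) gives $\rho_A\le3h^2\chi\le\frac{75}{16}H^2\chi$. Both cases imply Eq. (22). ∎

Any vector fraction in excess of $5\epsilon/3$ therefore leaves a positive $\beta$ that is at least $12/5$ times this excess. No oscillation of the field can remove it.

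#### 2. The shear and the Hubble parameter for a constant potential

**Result 2.** *For the free field with any $m\ge0$, any admissible $\epsilon$ and all $t\ge t_*$,*

$$
-\frac{2\mu}{h}\chi\le S\le4h\chi,\tag{25}
$$

$$
0\le1-\Omega_m-\Omega_V\le\big(\tfrac53-\Omega_V\big)\chi .\tag{26}
$$

*Proof.* The lower bounds follow from Eqs. (23) and (9). Equations (11) and (17), with $H=h+S/12$, give

$$
a^{-3}\frac d{dt}\big[a^3(S-4h\chi)\big]=\Pi+2\chi(\mu+\Sigma)-hS-12h^2\chi .
$$

For the free field $\Pi\le2\rho_A$. By Eq. (23), the right side is then at most $-4V_0\chi-2(1-\chi)\Sigma\le0$. Since $S-4h\chi\le0$ initially, Eq. (25) follows.

Equation (25) implies $H\le(1+\chi/3)h$, and hence $H^2-h^2\le\frac23\chi H^2$. The first inequality in (23) now gives

$$
3H^2-V_0-\rho\le\chi(3H^2-V_0)+3(1-\chi)(H^2-h^2)\le\chi(5H^2-V_0),
$$

which is Eq. (26). ∎

The quantity bounded in Eq. (26) is at least $\Omega_A$. It equals $1-H_\Lambda^2/H^2$, where $H_\Lambda^2=(\rho+V_0)/3$ is the $\Lambda$CDM rate at the same $a$.

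#### 3. Optimality of the coefficients

Set $V_0=0$ and let $m\to0$ with $mA_*$ and $\dot A_*$ fixed. In this limit $U\propto b^{-2}$ and $E^2\propto c^{-4}$. To first order in two small amplitudes $k_1,k_2\ge0$, Eq. (11) has the solution

$$
\Omega_A=\frac53k_1a+\frac{k_2}{3a},\qquad \frac SH=4\Big(k_1a-\frac{k_2}a\Big),\qquad \beta=4k_1(a-1)+4k_2\Big(\frac1a-1\Big),\tag{27}
$$

with $\epsilon=k_1+k_2$. We take the small-amplitude limit first, and then let $a_0$ grow.

For $k_2=0$ we obtain $\Omega_{A0}/\Delta\to5/12$ and $\epsilon/\Delta\to0$. For $k_2=k_1a_0$ we obtain $\Delta=0$ and $\Omega_{A0}/\epsilon\to5/3$. Neither coefficient in Eq. (22) can be lowered.

The second solution also shows that $\epsilon$ cannot be dropped. Its quadrupole is cancelled by a radiation-like component already present at last scattering.

#### 4. Frozen fields

For the usual misalignment initial condition, $\epsilon$ can be eliminated. Consider a free field with $m>0$. Equations (11) and (12) show that $a^3(S+A\dot A/b^2)$ is conserved. This constant vanishes if the field was once at rest with no shear.

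Put $\tau=-\dot A/(m^2A)$ and $f=\rho_A/\rho$. We call the field *frozen* at last scattering if

$$
S=-\frac{A\dot A}{b^2},\qquad 0\le h_*\tau_*\le\frac12,\qquad 0<f_*\le\frac1{80}.\tag{28}
$$

A weak field released from rest with $m\ll H$ satisfies these conditions. It approaches $h\tau=1/3$ in the radiation era and $h\tau=2/5$ in the matter era.

**Result 3.** *Let the field be frozen, and let $\Delta<1/40$. Suppose that $m\le h/2$ and $V_0\le\frac3{10}h^2$ from $t_*$ until a time $t_2\le t_0$ at which $\ell=\ell_2\ge10$. Then $\epsilon=f_*$ is admissible, and*

$$
f_*\le\frac{\Delta}{\frac32\ell_2^{3/4}-4}\le\frac\Delta4,\qquad\text{so that}\qquad\chi_0\le\frac\Delta2 .\tag{29}
$$

*Proof.* We have $S=m^2X\tau$, so $0\le S_*\le\rho_{A*}/h_*$. Maximizing over $S$ in Eq. (16) gives $\rho+\rho_A\le\frac{16}5h^2$. Hence $s_*\le\frac{16}5f_*$. For such $s_*$, Eq. (16) also gives $\mu_*\le(1+f_*)\rho_*$. Both conditions (20) thus hold with $\epsilon=f_*$.

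Equations (12) and (28) imply $d(E^2)/dt=-4H_cE^2+2m^2S$, that is,

$$
\frac d{dt}\Big(\beta-\frac{E^2}{2m^2}\Big)=\frac{2H_cE^2}{m^2}\ge0 .\tag{30}
$$

Since $E^2/m^2=S\tau$, we have $\Delta\ge\beta-S\tau/2$ at every time $t\le t_0$ at which $\tau$ is finite.

Consider the initial part of $[t_*,t_2]$ on which $\chi\le1/40$. There $s\le1/10$, by Eq. (25). The variable $\nu=h\tau$ obeys

$$
\frac{\dot\nu}{h}=1+\frac{m^2}{h^2}\nu^2-\Big(1-\frac54s\Big)\nu-\frac{\mu+\Sigma}{2h^2}\nu .
$$

The right side equals $1$ at $\nu=0$. At $\nu=1/2$ it is at most $1+\frac1{16}-\frac7{16}-\frac{27}{40}<0$. Therefore $0\le\nu\le1/2$ throughout this part of the interval.

It follows that $S\ge0$, $\beta\ge4(\chi-f_*)$ and $S\tau/2=s\nu/2\le\chi$. Consequently

$$
\Delta\ge3\chi-4f_* .\tag{31}
$$

If $\chi$ reached $1/40$, this would give $\Delta\ge1/40$, contrary to the hypothesis. These estimates therefore hold on all of $[t_*,t_2]$.

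On that interval $m\tau\le1/4$, and Eq. (13) gives

$$
\frac{d\ln f}{d\ln\ell}=\Big(1-\frac54s\Big)\frac{1-m^2\tau^2}{1+m^2\tau^2}\ge\frac78\cdot\frac{15}{17}>\frac34 .
$$

Hence $f(t_2)\ge\ell_2^{3/4}f_*$. On the other hand, $\rho_A\le5h^2\chi$ and $\rho\ge(1-\chi)\mu\ge\frac{39}{40}\cdot\frac{27}{10}h^2$, so $f\le2\chi$. Equation (31) at $t_2$ now yields $\Delta\ge(\frac32\ell_2^{3/4}-4)f_*$. Finally $\frac32\,10^{3/4}-4>4$ and $\chi_0\le f_*+\Delta/4$. ∎

For heavier fields, the first relation in (28) gives $|S|\le\rho_A/m$, so $|S|/H\le3H/m$. By Eq. (18), a field with $m\gg H$ changes the expansion only as additional dust would, up to corrections that vanish with $H/m$.

#### 5. Arbitrary initial data

The condition at last scattering can be replaced by the assumption that the CMB was also nearly isotropic for earlier observers, as in [14].

**Result 4.** *Consider the free field with any $m\ge0$ and any initial data. If $\beta$ stays in an interval of length $\delta\le1/2$ for $t_1\le t\le t_0$, then during this time*

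$$
0\le V_0+\mu_1\Big(\frac{\ell_1}\ell\Big)^3-3h^2\le6\,\delta\,H_1H .\tag{32}
$$

*Proof.* Here $|\Pi|\le2\rho_A$ and $|\bar p|\le\rho_A/3$. Equations (9) and (10) give $\dot H<0$ and

$$
\frac d{dt}(3a^3H)=\tfrac32a^3(\rho+2V_0+\rho_A-\bar p)\ge a^3\rho_A .
$$

Let $\bar\beta$ be the midpoint of the interval containing $\beta$. Integrating by parts, and using Eq. (11) and $|S|<3H$, we get

$$
\int_{t_1}^ta^3S^2dt=\big[a^3S(\beta-\bar\beta)\big]_{t_1}^t-\int_{t_1}^t(\beta-\bar\beta)a^3\Pi\,dt\le\frac92\,\delta\,a^3H .
$$

Now integrate Eq. (18). In the integrand $h\le\frac54H_1$, and $\ell^3/a^3$ varies by at most a factor $e^{\delta/4}$. Thus

$$
0\le\ell_1^3\mu_1-\ell^3\mu\le\tfrac{15}{16}\cdot\tfrac54\cdot\tfrac92\,e^{\delta/4}\,\delta\,\ell^3H_1H\le6\,\delta\,\ell^3H_1H .
$$

Dividing by $\ell^3$ gives Eq. (32). ∎

The redshift factor $1+z$ in any direction lies between $b_0/b$ and $c_0/c$. Hence $\ln(1+z)$ differs from $\ln(\ell_0/\ell)$ by at most $3\delta/4$. The redshift–time relation is therefore that of $\Lambda$CDM with matter density $\mu_1$ at $t_1$, up to errors of order $\delta$.

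#### 6. Limits on the parameters

For every potential in the class (14), Eqs. (19) and (22) give

$$
\Omega_{A0}\le2.1\times10^{-5}+\tfrac53\epsilon .\tag{33}
$$

For the free field we use $\Omega_{m0}\simeq0.31$, $\Omega_{V0}\simeq0.69$ and $z_*\simeq1090$ [1]. The choice $\ell_2=10$ corresponds to $z\simeq108$, where $H\simeq630H_0$. Results 2 and 3 then give, for frozen fields,

$$
\Omega_{A0}<2.5\times10^{-5},\qquad |S_0|/H_0\lesssim10^{-4}\qquad\big(m\lesssim300H_0\simeq4\times10^{-31}\ \mathrm{eV}\big).\tag{34}
$$

For $m\le10H_0$ one can take $\ell_2=100$, and the limit becomes $\Omega_{A0}<1.4\times10^{-5}$.

At $z\le2.4$ we have $H\le3.6H_0$, so the monotonicity in Result 1 gives $\chi\lesssim9\times10^{-5}$. By Eq. (26), $0\le H/H_\Lambda-1<10^{-4}$ over this range. For arbitrary data and $\delta=10^{-4}$, Result 4 limits the relative departure of $h$ from $\Lambda$CDM to about $4\times10^{-4}$ over the same range.

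In the notation of [12], with $\alpha=0$, the present vector fraction is

$$
\Omega_{A0}=\tfrac34(1+w_{DE})(1-\Omega_{m0})+\tfrac12\tilde\lambda\hat A_0^2 .
$$

The two best fits in its Table I have $\Omega_{A0}\simeq0.013$ and $0.072$. Its unified model has $\Omega_{A0}\simeq0.10$. All three have $m<2.2H_0$. These fractions exceed our limit for frozen fields by factors of about $900$ to $7000$. By Eq. (33), any other initial condition would require $\epsilon\gtrsim0.008$, $0.04$ and $0.06$, respectively.

## IV. Concluding remarks

We have shown that the present CMB quadrupole bounds the growth of magnetic superconducting dark energy since last scattering. The inequality is nonlinear, independent of the mass, and has optimal coefficients. For light frozen fields it lowers the allowed vector fraction from the $10^{-2}$–$10^{-1}$ of [12] to about $10^{-5}$. Such fields can neither replace dark matter nor measurably change the expansion history. The late-time cancellations used in [7] cannot be realized by any potential in the class (14).

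Results 1 and 2 also hold for any number of free fields with different masses and elliptic polarizations in a common plane, provided the metric is symmetric under reflection in that plane. One defines $S=3(H-H_n)$, with $H_n$ the expansion rate normal to the plane, and $\Sigma=\sigma^2-S^2/48\ge0$, with $\sigma^2=\sigma_{ij}\sigma^{ij}/2$. Equations (11) and (16)–(18) are unchanged, with $\Pi=\sum(m^2X-E^2)$ and $h\ge H/2$. The proofs of Eqs. (23), (25) and (26) then apply as written, and Eq. (26) implies Eq. (22).

The results have four limitations.

1. Like [12], we treat matter as dust. Radiation and its anisotropic stress are neglected, although radiation supplies about a quarter of the density at last scattering. The inequalities can be started at any later time, but the quoted numbers belong to the dust model. They use a published quadrupole limit and no new likelihood analysis.

2. The tuned solution in Eq. (27) escapes the present-day temperature test. It has $\beta\simeq-4\epsilon$ at intermediate times, which would generate polarization at reionization [7]. Result 4 constrains it only under the additional isotropy assumption.

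3. Potentials violating (14), such as the exponential and double power law examples of [6], are not covered. For $U\propto X^n$ with $n<1$, rapid oscillations have negative mean pressure and no mean anisotropic stress [15], so we expect no bound of the form (22).

4. Three orthogonal copies of the vector produce no shear [3]. The magnetic fits of [12] remain applicable to that theory, whose field content differs from that of the action (1).
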